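\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large\bf Magnetic catalysis in planar gauge theories at finite temperature: screening mass and critical temperature beyond the Schwinger-Dyson approximation\par}
\vspace{.4in}
{\bf Abstract}
\end{center}
{\small
The low-temperature behaviour of parity-invariant $QED_3$ in a strong magnetic field $B$ is determined in a controlled expansion. For one massless four-component fermion, Schwinger-Dyson treatments predict a critical temperature of order $\alpha\ln(\sqrt{|eB|}/\alpha)$, or, after refinement, $\alpha/2$, where $\alpha=g^2/4\pi$. We find that the zero-temperature phase does not survive at small $T>0$, {\it not even as a Kosterlitz-Thouless phase}. Its Goldstone excitations are electric dipoles, and they screen the logarithmic force between charges. The static theory flows to the two-dimensional $O(4)$ model, with an inverse correlation length that we compute including its prefactor:
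\[
M\simeq\frac{4}{\sqrt\pi}\,\sqrt{|eB|}\;\exp\left[-\frac{(\pi+2)\,\alpha}{8T}-\frac12\right].
\]
A small parity-conserving bare mass $m$ restores a true transition, at $T_c\simeq(\pi+2)\alpha/[4\ln(\alpha/m)]$. Below $T_c$ the condensate and the dielectric constant are obtained in closed form, and the condensate traces an arc of a cycloid as a function of temperature. The formulae for these two quantities are extended to any number of four-component flavours.}

\vspace{.4in}
\end{titlepage}

\section{Introduction}

The dynamical formation of a fermion condensate normally requires strong coupling, which is why it is so hard to study analytically. An external magnetic field removes this requirement. It collects the low-energy states into a degenerate Landau level, where an arbitrarily weak attraction is enough to produce a condensate~\cite{catalysis}. In three space-time dimensions this {\it magnetic catalysis} is of interest for planar materials with Dirac excitations. For such applications the first thing one needs to know is the temperature up to which the catalysed phase survives. The aim of this article is to answer that question without truncating the Schwinger-Dyson (SD) equations.

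The question was addressed by Farakos and Mavromatos~\cite{fm}, in a gauge model of doped antiferromagnets. With its $SU(2)$ gauge coupling switched off, as in their calculation, the model is $QED_3$ with one four-component fermion. In the quenched ladder approximation they found a mass gap (see also ref.~\cite{shpagin}) and a critical temperature
\be
m_B\propto\alpha\ln\frac{\sqrt{|eB|}}{\alpha},\qquad
T_c\simeq0.65\,m_B,\qquad \alpha\equiv\frac{g^2}{4\pi}\ll\sqrt{|eB|}.
\label{old}
\ee
Alexandre, Farakos and Koutsoumbas~\cite{afk} included vacuum polarization and a frequency-dependent self-energy, and found instead that $T_c\to\alpha/2$ for $B\to\infty$.

Neither temperature can mark the loss of long-range flavour order, since there is none at any $T>0$~\cite{mw}. A transition of Kosterlitz-Thouless (KT) type~\cite{kt} is not forbidden, however. Charges in the plane are logarithmically confined, and for heavy fermions they unbind in a KT transition at $T=g^2/8\pi=\alpha/2$~\cite{gss}. The interplay of this transition with a dynamically generated mass was discussed, for $B=0$, in ref.~\cite{af}. One might therefore expect the catalysed phase to persist as a confining phase up to a temperature of order $\alpha$.

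In two recent papers Dumitrescu and Maldacena~\cite{dm1,dm2} have solved the strong-field problem at $T=0$. The ground state is a quantum Hall ferromagnet, with a massless photon and logarithmically confined charges, and its low-energy action is calculable. Starting from that action, we shall show that the above expectation is {\it not} correct. For massless fermions, charges are screened at arbitrarily low $T>0$, and the screening mass is given by (\ref{main}). For a small bare mass there is a transition, at the temperature (\ref{tc}), which replaces the $T_c$ of (\ref{old}). Below it the condensate and the dielectric constant follow (\ref{cycloid}). We are not aware of earlier derivations of these results.

Several of the ideas we use come from magnetism. The reduction of a quantum magnet to a classical sigma model is due to Chakravarty, Halperin and Nelson~\cite{chn}, and was applied to ferromagnets in ref.~\cite{kc}. Its combination with an exactly known mass gap is due to Hasenfratz and Niedermayer~\cite{hn91}. The two-loop flow of a squashed three-sphere towards the round one is known from non-collinear antiferromagnets~\cite{azaria}. The absence of a KT transition for an order parameter on $S^3$ has been noted for spinor Bose gases~\cite{kobayashi}. What we add is the thermal matching for the gauge theory, and its consequences.

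Our derivation is an effective-field-theory calculation, with corrections suppressed by $T/\alpha$ and $\alpha/\sqrt{|eB|}$. It is not a construction in the sense of mathematical physics. It takes three results from the literature: the $T=0$ action (\ref{eft}), the two-loop beta function (\ref{friedan}), and the spectrum of the $O(4)$ model, with its mass (\ref{hnmass}).

\section{Low-Energy Limit of the Strong-Field Theory about its Ferromagnetic Ground State}

The Euclidean Lagrangian is
\be
{\cal L}=\frac{1}{4g^2}f_{\mu\nu}^2+\overline\Psi\gamma_\mu(\partial_\mu-ia_\mu-ieA^{ext}_\mu)\Psi+m\overline\Psi\Psi ,
\label{qed}
\ee
where $A_\mu^{ext}$ describes a uniform field $B$, and $a_\mu$ carries no net flux. The four-component spinor $\Psi$ is a doublet of two-component spinors, and $m$ is the parity-conserving mass. For $m=0$ there is a global flavour $SU(2)$. There is also a symmetry $U(1)_m$, whose charge density is the total magnetic field divided by $2\pi$. We write $n=|eB|/2\pi$.

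Let us recall what is needed from refs.~\cite{dm1,dm2}. For $\alpha\ll\sqrt{|eB|}$ the lowest Landau level is filled by one flavour and empty of the other. The filled flavour is specified by a unit doublet $z$, and the magnitude of the condensate is $n$. Textures of $\vec s=z^\dagger\vec\sigma z$ carry an electric charge equal to their skyrmion number, as in other quantum Hall ferromagnets~\cite{sondhi}. Upon dualizing the photon, the dual scalar becomes the overall phase of $z$, so that the vacua form a three-sphere (see also ref.~\cite{dnt}). With $j_\mu=-iz^\dagger\partial_\mu z$, the dual form of the action, eq.~(2.20) of ref.~\cite{dm2}, supplemented by the mass term, is
\be
{\cal L}_{eff}=i\,n\,j_\tau+\frac A8(\partial_i\vec s\,)^2+\frac C2\left(j_i^2+\frac{j_\tau^2}{c^2}\right)-m\,n\,s_3 ,
\label{eft}
\ee
with
\be
A=\frac{\alpha}{2\pi},\qquad C=\frac{\alpha}{\pi},\qquad c=1,\qquad \kappa_0\equiv\frac CA=2 .
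\label{AC}
\ee
The values (\ref{AC}), and the coefficient of the mass term, have relative corrections of order $\alpha/\sqrt{|eB|}$. The coefficient of the first term is exact, being the $U(1)_m$ charge density. We keep $A$ and $C$ general where this costs nothing.

The electric field is $E_i=2\pi C\epsilon_{ij}j_j$, and $\frac12Cj_i^2$ is its energy $E^2/2g^2$. A charge $q$ is thus a vortex of $j_i$ with circulation $2\pi q$. The small oscillations are found by writing
\be
z=e^{i\varphi}\left(\sqrt{1-|w|^2},\;w\right)^T,\qquad
j_\mu=\partial_\mu\varphi+{\rm Im}\,\overline w\partial_\mu w .
\label{chart}
\ee
They are the photon $\varphi$ and a magnon $w$, the latter with Lagrangian
\be
n\,\overline w\left(\partial_\tau-D\nabla^2+2m\right)w,\qquad D=\frac{A}{2n}=\frac{\alpha}{2|eB|}.
\label{magnon}
\ee

Thermal magnons have momenta of order
\be
k_T=\sqrt{T/D}=\sqrt{2|eB|\,T/\alpha}.
\label{kT}
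\ee
In counting powers, $\partial_\tau\sim T$, $\partial_i\sim k_T$ and $|w|^2\sim k_T^2/n$. Each additional loop, and each additional pair of gradients, then costs a factor $k_T^2/|eB|\sim T/\alpha$. The two gradient terms in (\ref{eft}) are the only ones of their order allowed by the symmetries. The term $j_\tau^2$ is smaller than $j_i^2$ by $DT\ll T/\alpha$, and will be dropped. The zero-temperature loop integrals are then scale-free and vanish in dimensional regularization, so $A$ and $C$ are the physical $T=0$ constants. Excitations outside (\ref{eft}) cost energies of at least order $\alpha$, and shift its coefficients by amounts exponentially small in $\alpha/T$. The action also contains a theta term for the winding number in $S^3$~\cite{dnt}, which plays no part in perturbation theory and vanishes on static fields.

\section{Effects of a Finite Temperature}

At distances beyond $1/k_T$ the static mode of $z$ is governed by a two-dimensional action. By symmetry it has the form
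\be
S=\int d^2x\left\{\frac1{2\pi}\left[\frac\rho4(\partial_i\vec s\,)^2+\lambda\,j_i^2\right]-h\,s_3\right\},
\qquad \kappa\equiv\frac\lambda\rho .
\label{static}
\ee
There is no Wess-Zumino term, because its coefficient would be a perturbative anomaly of the flavour $SU(2)$, and there is none in three dimensions. At tree level the couplings are
\be
\rho_0=\frac{\pi A}{T},\qquad \lambda_0=\frac{\pi C}{T}=\frac\alpha T,\qquad h_0=\frac{mn}{T}.
\ee
If $\vec s$ were frozen, a unit vortex would have action $\lambda_0\ln R$ in a region of size $R$. Vortices would then unbind at $\lambda_0=2$, which is the temperature $\alpha/2$ quoted in the introduction.

Since $\rho$ and $\lambda$ will appear in an exponent, we need them up to and including terms of order $T^0$. These come from one loop of non-static modes, with $\omega_l=2\pi lT\neq0$. We take $m\ll T$ and work in $d=2+\varepsilon$ space dimensions. One has
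\[
T\sum_{l\ne0}\frac1{E-i\omega_l}=\frac1{e^{E/T}-1}+\frac12-\frac TE ,
\]
and for $E=Dk^2$ the last two terms give scale-free momentum integrals. The only sum-integral we need is therefore
\be
I\equiv T\sum_{l\neq0}\int\frac{d^dk}{(2\pi)^d}\frac{1}{Dk^2-i\omega_l}
=\left(\frac{T}{4\pi D}\right)^{d/2}\zeta\!\left(\frac d2\right)
\to\frac{T}{2\pi D}\left[\frac1\varepsilon+\ln\frac{k_T}{\mu}\right].
\label{I}
\ee
In the last step we inserted the $\overline{MS}$ factor $(\mu^2e^{\gamma_E}/4\pi)^{-\varepsilon/2}$. We now evaluate the free-energy density $f$ in two static solutions of the $m=0$ equations of motion.

The first is a twist along the photon direction, $\varphi=\vec Q\cdot\vec x+\phi$, whose classical energy density is $\frac12CQ^2$. By (\ref{chart}), the quadratic action acquires the single new term $C\,\vec Q\cdot{\rm Im}\,\overline w\vec\nabla w$. The magnon energy becomes
\[
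Dk^2+2\kappa_0D\,\vec Q\cdot\vec k=D(\vec k+\kappa_0\vec Q)^2-\kappa_0^2DQ^2 .
\]
After a shift of $\vec k$ one finds $\delta f=-\kappa_0^2DQ^2I$, that is
\be
\delta C=-2\kappa_0^2DI .
\label{dC}
\ee

The second is a flavour spiral. Here it is convenient to use
\[
z=e^{i\phi}\left(e^{-i\chi}\sqrt{\tfrac12+w_2},\;e^{i\chi}\sqrt{\tfrac12-w_2}\right)^T,
\qquad \chi=\vec Q\cdot\vec x+w_1 ,
\]
for which $j_\mu=\partial_\mu\phi-2w_2\partial_\mu\chi$. With $w=w_1+iw_2$, and up to total derivatives, the Lagrangian to second order in the fluctuations is
\be
\frac A2Q^2+n\,\overline w(\partial_\tau-D\nabla^2)w-2AQ^2w_2^2+\frac C2\left(\vec\nabla\phi-2\vec Q\,w_2\right)^2 .
\ee
Integration over $\phi$ turns the last term into $2C\,[Q^2-(\vec Q\cdot\vec k)^2/k^2]\,|w_2(k)|^2$. The angular average of the bracket is $(1-1/d)Q^2$, and the non-static modes give $\langle w_2^2\rangle=I/2n$. Hence
\be
\delta A=-4DI\left[1-\kappa_0\left(1-\frac1d\right)\right]
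=-2DI\left[2-\kappa_0-\frac{\kappa_0\,\varepsilon}{2}+{\cal O}(\varepsilon^2)\right].
\label{dA}
\ee
Finally, $s_3=1-2|w|^2$ in the coordinates (\ref{chart}), so the mass term is multiplied by $1-2I/n$.

The poles in these expressions are the counterterms of the static theory. Subtracting them, we obtain its $\overline{MS}$ couplings:
\begin{align}
\lambda(\mu)&=\lambda_0-\kappa_0^2\ln\frac{k_T}\mu+{\cal O}(T/\alpha),\nonumber\\
\rho(\mu)&=\rho_0-(2-\kappa_0)\ln\frac{k_T}\mu+\frac{\kappa_0}{2}+{\cal O}(T/\alpha),\label{match}\\
h(\mu)&=h_0\left[1-\frac2{\rho_0}\ln\frac{k_T}\mu+{\cal O}(T^2/\alpha^2)\right].\nonumber
\end{align}
The constant $\kappa_0/2$ is the product of the pole in (\ref{I}) and the ${\cal O}(\varepsilon)$ term in (\ref{dA}).

The first line can be checked without the sigma model. A magnon of momentum $k$ is a particle and a hole at a distance $k/|eB|$ from each other~\cite{dm2}, and so it is an electric dipole. A Bose gas of such dipoles, with occupation numbers $n_k$, has dielectric constant
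\be
\epsilon-1=\frac{g^2}{T}\int_{k>\mu}\frac{d^2k}{(2\pi)^2}\,\frac{k^2}{2(eB)^2}\,n_k(1+n_k)\simeq\frac{4T}{\alpha}\ln\frac{k_T}\mu ,
\label{dipoles}
\ee
where we used $n_k\simeq T/Dk^2$ for $k\ll k_T$. This agrees with $\epsilon=\lambda_0/\lambda(\mu)$ for $\kappa_0=2$. It also shows what goes wrong with the usual KT argument: {\it the polarizability of gapless magnons is infrared divergent}.

To sum the logarithms we use the renormalization group. This step is known from ref.~\cite{azaria}, and we go through it in order to fix the integration constant in our scheme. For an action $\frac12\int G_{ab}\partial_i\phi^a\partial_i\phi^b$ one has~\cite{friedan}
\be
\dot G_{ab}=\frac1{2\pi}R_{ab}+\frac1{8\pi^2}R_{acde}R_b{}^{cde}+\dots ,
\label{friedan}
\ee
where the dot denotes $d/d\ln\mu$. The metric in (\ref{static}) is that of a squashed sphere. Its curvature operator is diagonal, with sectional curvatures $K_{12}=\pi(4-3\kappa)/\rho$ and $K_{13}=K_{23}=\pi\kappa/\rho$, where $3$ is the photon direction. Therefore
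\be
\dot\lambda=\kappa^2+\frac{\kappa^3}{2\rho},\qquad
\dot\rho=2-\kappa+\frac{8-12\kappa+5\kappa^2}{2\rho}.
\label{beta}
\ee
The one-loop terms coincide with the logarithms found independently in (\ref{match}).

In terms of $X=\lambda-\kappa^2/2$, eqs.~(\ref{beta}) become
\be
\dot X=\kappa^2\left[1+\frac{\kappa(4-3\kappa)}{2X}+{\cal O}(X^{-2})\right],\qquad
\frac{d\kappa}{dX}=\frac{2(\kappa-1)}{X}\left[1+{\cal O}(X^{-2})\right].
\label{flow}
\ee
The factor $\kappa-1$ is present to all orders, because the round sphere has the larger symmetry $O(4)$. Thus $\kappa-1\propto X^2$. Starting from $\kappa\simeq2$ and $X\simeq\alpha/T$, the coupling $X$ decreases towards the infrared, and
\be
\kappa-1\simeq(XT/\alpha)^2 .
\label{round}
\ee
For $1\ll X\ll\alpha/T$ the theory is {\it still weakly coupled, but already isotropic}. Its identification with the $O(4)$ model therefore takes place entirely within perturbation theory.

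Now define
\be
\Phi(\kappa)=\int_0^1\frac{du}{[1+(\kappa-1)u^2]^2}
=\frac12\left[\frac1\kappa+\frac{\arctan\sqrt{\kappa-1}}{\sqrt{\kappa-1}}\right],
\label{Phi}
\ee
which obeys $\Phi+2(\kappa-1)\Phi'=\kappa^{-2}$, and
\be
W=X\Phi(\kappa)-\frac12\ln X+\ln\kappa+\frac12 .
\ee
Along the flow, $dW/dX=\kappa^{-2}+(3\kappa-4)/(2\kappa X)+{\cal O}(X^{-2})$. By (\ref{flow}) this gives $\dot W=1+{\cal O}(X^{-2})$. For $\kappa=1$ one has $W=\lambda-\frac12\ln\lambda+{\cal O}(1/\lambda)$, which is $\ln(\mu/\Lambda)$, with $\Lambda$ the standard $\overline{MS}$ scale of the $O(4)$ model.

It remains to estimate the effect of the remainder in $\dot W$. Its value at $\kappa=1$ belongs to the $O(4)$ model and is accounted for in the definition of $\Lambda$. The rest is of order $(\kappa-1)/X^2\sim T^2/\alpha^2$, and it acts over a range of $\ln\mu$ of order $\alpha/T$. Consequently the $O(4)$ model reached in the infrared has
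\be
\ln\frac{k_T}{\Lambda}=W\big|_{\mu=k_T}+{\cal O}(T/\alpha).
\label{Lambda}
\ee

\section{Screening Properties}

In this section $m=0$. The two-dimensional $O(4)$ model has a unique vacuum. Its particles form one massive vector multiplet, without bound states~\cite{zz}, and their mass is known from the Bethe ansatz~\cite{hn90}:
\be
M=\sqrt{\frac{32}{\pi}}\;\exp\left(-\frac12\right)\Lambda .
\label{hnmass}
\ee
(For the lattice model, a proof of the gap with this dependence on the coupling is given in the recent preprint~\cite{o4}.) By (\ref{round}), the anisotropy left at the scale $M$ is of order $T^2/\alpha^2$. It is a small perturbation of a gapped theory and may be neglected.

From (\ref{Lambda}) and (\ref{hnmass}),
\be
M=\sqrt{\frac{32}\pi}\;\mu\,\frac{\sqrt X}{\kappa}\,\exp\left[-X\Phi(\kappa)-1\right],
\label{MX}
\ee
to be evaluated at $\mu=k_T$. There, according to (\ref{match}),
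\[
X=\lambda_0-\frac{\kappa_0^2}2+{\cal O}(\lambda_0^{-1}),\qquad
\kappa=\kappa_0-\frac{\kappa_0^3}{2\lambda_0}+{\cal O}(\lambda_0^{-2}).
\]
Using also $k_T^2\lambda_0=\pi C/D=\kappa_0|eB|$, we obtain
\be
M=\sqrt{\frac{32|eB|}{\pi\kappa_0}}\,
\exp\left[-\frac{\pi C}{T}\Phi+\frac{\kappa_0^2}{2}\left(\Phi+\kappa_0\Phi'\right)-1+{\cal O}(T/\alpha)\right],
\label{general}
\ee
with $\Phi$ and $\Phi'$ taken at $\kappa_0$. This formula holds with the exact zero-temperature constants $A$ and $C$, so Landau-level mixing enters only through them. For the strong-field value $\kappa_0=2$ one has $\Phi=(\pi+2)/8$ and $\Phi+2\Phi'=1/4$. We arrive at
\be
M=\frac{4}{\sqrt\pi}\,\sqrt{|eB|}\;
\exp\left[-\frac{(\pi+2)\,\alpha}{8T}-\frac12+{\cal O}\!\left(\frac T\alpha\right)+{\cal O}\!\left(\frac{\alpha^2}{T\sqrt{|eB|}}\right)\right].
\label{main}
\ee
The powers of $T$ in the prefactor have cancelled. Had we omitted the long-range force between textures, by setting $C\to0$, the exponent would have been the ferromagnetic one, $\pi A/2T=\alpha/4T$. The photon multiplies it by $1+\pi/2$.

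The constant in (\ref{MX}) can be tested in the opposite regime of squashing, $\kappa<1$, where Balog and Forg\'acs~\cite{bf} have computed the mass by the Bethe ansatz. In that regime $\kappa\to0$ and $\lambda\to2p$ in the ultraviolet, and their result is
\be
\frac M{\Lambda_p}=2^{3-p/2}\exp\left(\frac p2-1\right)\frac{\Gamma(1+p/2)}{\pi p},\qquad
\Lambda_p=\mu\left(\frac\rho2\right)^{1-p/2}\exp\left(-\frac\rho2\right).
\label{BF}
\ee
In the same limit $X\Phi\simeq\frac\rho2+\frac p2\ln(2\rho/p)$. Then (\ref{MX}) gives $M/\Lambda_p=8\exp(-1)\,(p/4)^{p/2}/\sqrt{\pi p}$, which is exactly the large-$p$ form of (\ref{BF}), by Stirling's formula.

Let us turn to the force between charges. A weak external charge density $\varrho$ enters (\ref{static}) through $j_i\to j_i+{\cal B}_i$, with $\epsilon_{ij}\partial_i{\cal B}_j=2\pi\varrho$. The field ${\cal B}_i$ is thus a background gauge field for $U(1)_m$. To second order the free energy is
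\be
F=\frac{T}{2\pi}\int\frac{d^2k}{(2\pi)^2}\,\lambda_{eff}(k)\,\frac{|2\pi\varrho(k)|^2}{k^2}
=\frac12\int\frac{d^2k}{(2\pi)^2}\,\frac{g^2|\varrho(k)|^2}{\epsilon(k)\,k^2},
\ee
where $\lambda_{eff}=\lambda_0/\epsilon$ is the transverse response of the $U(1)_m$ current. This is one of the $O(4)$ currents, and it creates particles only in pairs. In a gapped phase with unbroken symmetry, gauge invariance and locality require $\lambda_{eff}={\cal O}(k^2)$ at small $k$. The nearest singularity is the two-particle threshold at $k^2=-4M^2$.

Hence the Coulomb pole is absent, and {\it charges are completely screened}. The force between them falls as $\exp(-2MR)$, up to a power of the distance $R$.\footnote{Here we take $T$ low enough that $M\ll T$, so that the exchange of non-static photons is of shorter range.} The condensate operator $\vec s$ is bilinear in the $O(4)$ vector $z$, and its correlations also decay at the rate $2M$. The monopole operator $z$ itself, which would have power-law correlations in a KT phase, decays at the rate $M$. Since the vacuum of the static theory is unique, no parity-violating condensate forms either.

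For $M\ll1/R\ll k_T$, $\lambda_{eff}$ is the running coupling, to leading order. Put $\lambda/\lambda_0=\tan(\vartheta/2)$, with $0<\vartheta\le\pi/2$. Then $\kappa=1+\tan^2(\vartheta/2)$ by (\ref{round}), and $\dot\lambda=\kappa^2$ integrates to
\be
\vartheta+\sin\vartheta=1+\frac\pi2-\frac{4T}{\alpha}\ln\frac{k_T}{\mu}.
\label{theta}
\ee
The potential between small test charges $\pm q$ obeys $R\,dV/dR=2q^2T\lambda(1/R)$, so that
\be
V(R)-V(1/k_T)\simeq\frac{q^2\alpha^2}{2T}\cos\vartheta\,\Big|_{\mu=1/R}.
\ee
It starts as the confining potential $2q^2\alpha\ln(k_TR)$, and saturates at $q^2\alpha^2/2T$.

\section{Effects of a Small Bare Mass and of Additional Flavours}

A bare mass gives the magnons a gap and cuts off the divergence in (\ref{dipoles}), so a confining phase becomes possible. In this section we use the strong-field values (\ref{AC}).

From (\ref{match}), $\dot h/h=2/\rho$ at one loop. By (\ref{beta}) this equals $\dot\lambda/\lambda+\dot\rho/\rho$. Therefore
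\be
\hat h=\frac{h}{\lambda\rho}=\frac{m\,|eB|\,T}{\pi\alpha^2}\left[1+{\cal O}(T/\alpha)\right]
\label{hhat}
\ee
is invariant under the flow. Higher loops are treated as they were above (\ref{Lambda}): their isotropic part enters the definition of $\hat h$ in the $O(4)$ model, and the rest is of relative order $T/\alpha$. The long-distance theory is then the $O(4)$ model perturbed by the tensor operator $s_3=|z_1|^2-|z_2|^2$. Its phase depends on the single variable
\be
y=\frac{\hat h}{M^2}=\frac{mT}{16\,\alpha^2}\exp\left[\frac{(\pi+2)\,\alpha}{4T}+1\right],
\label{y}
\ee
from which the magnetic field has dropped out.

For $y\ll1$ the perturbation cannot close the gap, and charges are screened. For $y\gg1$ the static magnon has a mass $\mu_m$, given by $\mu_m^2=4\pi h/\rho=4\pi\lambda yM^2\gg M^2$. The flow stops at $\mu_m$, where $\lambda$ is still large. Below that scale only the compact scalar $\varphi$ remains, and its vortices are bound because $\lambda(\mu_m)>2$. This is a confining KT phase.

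The confining phase therefore ends at some finite, non-zero $y=y_c$. This is a pure number, which depends only on the perturbed $O(4)$ model. We expect the transition there to be of KT type, but what follows does not depend on its nature. Solving $y=y_c$ for $m\to0$, we find
\be
T_c=\frac{(\pi+2)\,\alpha}{4\left[\ln(\alpha/m)+\ln\ln(\alpha/m)+K+o(1)\right]},\qquad
K=\ln\frac{64\,y_c}{\pi+2}-1 .
\label{tc}
\ee
We have not computed $y_c$. It affects only the third term of the denominator.

Below $T_c$ the theory is weakly coupled at all scales. Let $m\to0$ at fixed $T/T_c<1$. The condensate is the derivative of the free energy with respect to $m$, and $\langle s_3\rangle=1+{\cal O}(1/\rho)$ when the operator is renormalized at $\mu_m$. Hence, by (\ref{hhat}),
\[
\frac{|\langle\overline\Psi\Psi\rangle|}{n}\simeq\frac{h(\mu_m)}{h_0}
=\frac{\lambda\rho}{\lambda_0\rho_0}
=\frac{2\tan^2(\vartheta/2)}{1+\tan^2(\vartheta/2)}=1-\cos\vartheta .
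\]
Moreover $\mu_m^2=(2m/D)\tan(\vartheta/2)$, so that $\ln(k_T/\mu_m)=\frac12\ln(T/m)+{\cal O}(1)$. Inserting this in (\ref{theta}) and using (\ref{tc}), we obtain
\be
|\langle\overline\Psi\Psi\rangle|=\frac{|eB|}{2\pi}(1-\cos\vartheta),\qquad
\epsilon=\cot\frac\vartheta2,\qquad
1-\frac T{T_c}=\frac{\vartheta+\sin\vartheta}{1+\pi/2}.
\label{cycloid}
\ee
The corrections are of order $\ln\ln(\alpha/m)/\ln(\alpha/m)$. Up to the scales of the axes, the condensate traces an arc of a {\it cycloid}. Near $\vartheta=\pi/2$ the result reduces to the free-magnon depletion $1-(2T/\alpha)\ln(T/m)$ which follows from (\ref{magnon}). At the other end the limiting curve vanishes as $(1-T/T_c)^2$. The critical region proper, $y={\cal O}(1)$, has relative width $1/\ln(\alpha/m)$ and shrinks to a point in this limit.

The leading-order results extend to $N$ four-component flavours, with $N$ fixed. The vacua then form the space $SU(2N)/[SU(N)\times SU(N)]$, the magnon field is an $N\times N$ matrix, and $A$, $C$ and $D$ are unchanged~\cite{dm1,dm2}. In the first background of section 3, all $N^2$ magnons contribute equally. In the second, let the spiral mix one filled flavour with one empty flavour. The magnon connecting these two contributes (\ref{dA}). The $2(N-1)$ magnons which involve just one of them reduce the spiral energy by a factor $1-|w|^2$, so they have energy $D(k^2-Q^2)$, and they do not mix with $\phi$. The others are unaffected. The mass term is multiplied by $1-2NI/n$. Altogether,
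\be
\dot\lambda=N^2\kappa^2,\qquad \dot\rho=2N-\kappa,\qquad \dot h/h=2N/\rho .
\ee
These equations imply $N^2\,d\kappa/d\ln\lambda=(N^2+1)\kappa-2N$, and $h\propto\rho\,\lambda^{1/N^2}$. With $u=\lambda/\lambda_0$, the solution is
\be
\kappa(u)=\kappa_*+(2-\kappa_*)\,u^{1+1/N^2},\qquad \kappa_*=\frac{2N}{N^2+1}.
\ee
Stopping the flow at $\mu_m$, as before, we find
\be
|\langle\overline\Psi\Psi\rangle|=\frac{N|eB|}{2\pi}\,\frac{2u^{1+1/N^2}}{\kappa(u)},\qquad
\epsilon=\frac1u,\qquad
\frac{T}{2\alpha}\ln\frac\alpha m=\frac1{N^2}\int_u^1\frac{du'}{\kappa(u')^2}.
\ee
For $m\to0$ the limiting curves for the condensate and for $1/\epsilon$ reach zero at
\be
T=\frac{2c_N\,\alpha}{\ln(\alpha/m)},\qquad c_N=\frac1{N^2}\int_0^1\frac{du}{\kappa(u)^2}.
\label{cN}
\ee
Here $c_1=(\pi+2)/8$, and $c_N\simeq1/4N$ for large $N$. For $N>1$ we know of no counterpart of (\ref{hnmass}). Complete screening above the temperature (\ref{cN}) is then the natural expectation, but we have derived it only for $N=1$.

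\section{Conclusions and Outlook: comparison with the Schwinger-Dyson estimates}

We can now compare with the earlier treatments of the same theory. At vanishing bare mass, ref.~\cite{fm} obtains a critical temperature which grows logarithmically with the field, and ref.~\cite{afk} one which saturates at $\alpha/2$. We find that the zero-temperature phase is lost at arbitrarily small $T$, whether it is characterized by its condensate or by the confinement of charge. The reason for the difference is that the truncated gap equations contain fermions and photons, but no magnons. For $T\ll\alpha$ it is the magnons which are thermally excited, and they both deplete the condensate and screen the force that produced it.

The SD temperature keeps a meaning as a crossover scale, below which the correlation length grows exponentially. At $T=\alpha/10$, for instance, the leading terms of (\ref{main}) give $1/M\approx450$ magnetic lengths. A smaller sample, or a smaller lattice, would appear ordered and confining. This number is only indicative, since the coefficient of the ${\cal O}(T/\alpha)$ correction has not been calculated.

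The results also bear on the use made of (\ref{old}) in ref.~\cite{fm}, where the logarithm was taken to mimic an observed law $T_c\propto\sqrt{|eB|}$ over a limited range of fields. By (\ref{tc}), the true transition temperature of (\ref{qed}) does not depend on $B$ in the strong-field limit. It is set by $\alpha$ and, logarithmically, by the explicit breaking of flavour symmetry. The quantity that does scale as $\sqrt{|eB|}$ is the screening mass. Equations (\ref{main}) and (\ref{cycloid}) contain no adjustable constants, and could be tested on the lattice, with a discretization that respects the flavour symmetry accurately enough.

Some questions remain open. Our expansion does not reach temperatures of order $\alpha$, so it does not exclude further structure there. The number $y_c$ requires a separate calculation in the $O(4)$ model. Finally, we have followed ref.~\cite{fm} in setting the $SU(2)$ gauge coupling to zero. Restoring it would couple the magnons to gauge bosons, and the low-temperature analysis would then have to be done afresh.

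\end{document}
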